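\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\agents}{\mathcal{N}}
\newcommand{\chores}{\mathcal{M}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}

\title{How to Allocate Easy and Difficult Chores Without Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebadian, Peters, and Shah, and independently Garg, Murhekar, and Qin, proved that if every chore costs every agent either $1$ or $p>1$, then an allocation that is envy-free up to one item (EF1) and Pareto optimal (PO) can be computed in polynomial time. Their algorithms adjust prices in a Fisher market. We give a short proof that needs no market. We fix nearly equal bundle sizes, use one maximum flow to place as many chores as possible with agents who find them easy, and then let envious agents swap chores. The only outside result we use is the integral maximum flow theorem.

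The algorithm never reads $p$, and its output is EF1 and fractionally Pareto optimal for all $p>1$ at once. The argument also covers agents with unequal weights.
\end{abstract}

\section{Introduction}

A department has to staff its committees, and a hospital has to cover its night shifts. Tasks like these cannot be split, nobody wants them, and people disagree about which ones are the worst. One would like to hand them out so that no effort is wasted and nobody has much reason to complain.

In the usual model, each agent has a cost for each \emph{chore}, and her cost for a bundle is the sum of her costs for its chores. An allocation is \emph{Pareto optimal} (PO) if lowering one agent's cost requires raising another's. We consider \emph{bivalued} instances, in which each agent labels each chore as \emph{easy} (cost $1$) or \emph{difficult} (cost $p$), for a number $p>1$ common to all agents.

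\subsection{Envy-Freeness Up To One Item (EF1)}

An allocation of chores is EF1 \citep{Bud11} if every agent, after dropping at most one of her chores, finds her bundle no more costly than anyone else's. The main theorem of \citet{EPS22}, obtained independently by \citet{GMQ22}, says that every bivalued instance has an EF1 and PO allocation, and that one can be computed in polynomial time.

Both proofs maintain a market equilibrium, which certifies PO, while moving chores and changing prices until all bundles have roughly the same price. Most of the work goes into controlling how transfers and price changes interact. For this, \citet{EPS22} carry seven hypotheses through an induction, and \citet{GMQ22} build an ordered partition of the agents and track it as prices rise group by group.

We prove the same theorem (Theorem~\ref{thm:main}) by fixing the \emph{number} of chores of each agent in advance, as evenly as possible. Subject to these quotas, we maximize the number of chores that are easy for their owners. Two observations then finish the proof.
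\begin{itemize}
\item Every maximizer is PO, even against allocations that ignore the quotas, because a small step towards a Pareto improvement would enlarge a maximum flow.
\item If agent $i$ envies agent $j$ by more than one chore, then $i$ can trade a difficult chore to $j$ for an easy one. This gives another maximizer in which the difficult chores are spread more evenly.
\end{itemize}
The analysis thus has one invariant and one potential function.

\subsection{Weighted Envy-Freeness Up To One Item (WEF1)}

\citet{WZZ23} extended the theorem to agents who are meant to carry unequal shares of the work. In Section~\ref{sec:weighted} we recover their result by changing the quotas and the rule for when to swap.

\subsection{Related Work}

We describe the earlier proofs and then the origins of the ideas we use. None of the results below is assumed in our proofs.

\medskip\noindent\textbf{Fisher markets.}
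The algorithms of \citet{EPS22}, \citet{GMQ22}, and \citet{WZZ23} descend from the one of \citet{BKV18} for goods. On the way to a result for three agents, \citet{GMQ23} give a simplified market algorithm for bivalued chores that also balances the numbers of chores, so the idea of aiming for a balanced outcome is already present there. For arbitrary additive costs, \citet{Mah26} proves that EF1 and PO allocations exist, by combining a perturbation of the costs, the KKM lemma, and a reallocation procedure. This gives a polynomial-time algorithm when the number of agents is constant, so it does not imply the theorem considered here.

\medskip\noindent\textbf{Efficiency with fixed bundle sizes.}
\citet{GMQ25} compute a balanced PO allocation for arbitrary additive costs by raising prices. \citet[Lemma~1]{Teh26} shows by linear programming duality that, for positive costs, an allocation is fractionally Pareto optimal exactly when it minimizes the product of the assigned chores' costs among allocations with the same bundle sizes. Our Proposition~\ref{prop:po} is a special case of that statement, for which we give a direct proof without duality.

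\medskip\noindent\textbf{Matchings and exchanges.}
The closest fairness argument is due to \citet{KM26}, who allocate personalized bivalued \emph{goods} under the constraint that all bundles have the same size. They show that a maximum-weight perfect matching with perturbed weights is EF1 and is efficient among the allocations obeying the constraint. Our Lemma~\ref{lem:swap} is an exchange argument of the same kind. The scheme of starting from a welfare maximizer and removing envy by local moves that lower a sum of squares was used by \citet{BCIZ21} for goods with matroid rank valuations. Our contribution is to show that quotas and exchanges together settle the unconstrained problem for chores, for any numbers of agents and chores.

\section{Preliminaries}

\noindent\textbf{Instances:}
There is a set $\agents$ of $n\ge1$ agents and a set $\chores$ of $m\ge 1$ chores. Agent $i$ has an additive utility function $v_i$.

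\begin{definition}[Bivalued utilities]
An instance is \emph{bivalued} if there are reals $0>a>b$ with $v_i(c)\in\{a,b\}$ for all $i\in\agents$ and $c\in\chores$. Chore $c$ is \emph{easy} for $i$ if $v_i(c)=a$, and \emph{difficult} for $i$ otherwise.
\end{definition}

Put $p=b/a>1$ and $\cost_i=v_i/a$, so that agents prefer lower costs. For $S\subseteq\chores$, let $e_i(S)$ and $d_i(S)$ count the chores in $S$ that are easy and difficult for $i$, respectively. Then
\begin{equation}\label{eq:cost}
\cost_i(S)\;=\;e_i(S)+p\,d_i(S)\;=\;|S|+(p-1)\,d_i(S).
\end{equation}

\medskip\noindent\textbf{Allocations:}
An \emph{allocation} $\xx=(\xx_i)_{i\in\agents}$ is a partition of $\chores$ into possibly empty bundles. A \emph{fractional allocation} $\yy$ gives agent $i$ a share $y_{i,c}\ge0$ of each chore $c$, where $\sum_i y_{i,c}=1$. We view allocations as fractional allocations with shares in $\{0,1\}$, and extend $e_i$, $d_i$, and $\cost_i$ linearly to the vectors $\yy_i=(y_{i,c})_{c\in\chores}$.

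\medskip\noindent\textbf{Fairness and Efficiency Desiderata:}
In terms of costs, the two requirements read as follows.

\begin{definition}[Envy-freeness up to one item]
An allocation $\xx$ is \emph{EF1} if for all $i,j\in\agents$ with $\xx_i\ne\emptyset$, some $c\in\xx_i$ satisfies $\cost_i(\xx_i\setminus\{c\})\le\cost_i(\xx_j)$.
\end{definition}

\begin{definition}[Pareto optimality]
A fractional allocation $\yy$ \emph{dominates} $\xx$ if $\cost_i(\yy_i)\le\cost_i(\xx_i)$ for all $i$, strictly for some $i$. An allocation is \emph{PO} if no allocation dominates it, and \emph{fractionally Pareto optimal} (fPO) if no fractional allocation does. Thus fPO implies PO.
\end{definition}

\section{EF1 + PO for Bivalued Chores}\label{sec:main}

We first give a sufficient condition for PO and another for EF1, both phrased by counting chores. The algorithm establishes the first condition and preserves it while working towards the second.

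\subsection{Maximum Flows for Chore Division}

We use the integral maximum flow theorem \citep{FF62}: \emph{in a network with integer capacities, the maximum value $F$ of a real-valued flow is attained by an integral flow, and the augmenting path algorithm finds one in at most $F$ augmentations, each taking linear time.}

Fix nonnegative integer \emph{quotas} $(q_i)_{i\in\agents}$ with sum $m$. Build a network on the agents, the chores, a source $s$, and a sink $t$. It has an arc $s\to i$ of capacity $q_i$ for each agent $i$, an arc $i\to c$ of capacity $1$ whenever $c$ is easy for $i$, and an arc $c\to t$ of capacity $1$ for each chore $c$. Let $F\le m$ be its maximum flow value.

For a fractional allocation $\zz$, let $E(\zz)=\sum_{i}e_i(\zz_i)$ be the total amount of easy work. Sending $z_{i,c}$ units along $s\to i\to c\to t$ whenever $c$ is easy for $i$ shows that
\begin{equation}\label{eq:flow}
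e_i(\zz_i)\le q_i\ \text{ for all } i\in\agents
\qquad\Longrightarrow\qquad E(\zz)\le F.
\end{equation}

\begin{definition}
An allocation $\xx$ is \emph{quota-optimal} if $|\xx_i|=q_i$ for all $i\in\agents$ and $E(\xx)=F$.
\end{definition}

\begin{lemma}\label{lem:start}
A quota-optimal allocation exists and can be computed in $O(nm^2)$ time.
\end{lemma}
\begin{proof}
An integral maximum flow, found in $O(nm^2)$ time, assigns $F$ distinct chores to agents who find them easy, with at most $q_i$ going to agent $i$. Since the quotas sum to $m$, we can hand out the other chores so that every quota is met exactly. The result $\xx$ has $E(\xx)\ge F$, and equality holds by \eqref{eq:flow}.
\end{proof}

\begin{proposition}\label{prop:po}
Every quota-optimal allocation is fPO.
\end{proposition}
\begin{proof}
Suppose that $\xx$ is quota-optimal and that a fractional allocation $\yy$ dominates it. The total cost of any fractional allocation $\zz$ is $pm-(p-1)E(\zz)$. Since $\yy$ has lower total cost than $\xx$, we get $E(\yy)>E(\xx)=F$. So the mixture
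\[
\zz=\left(1-\tfrac1m\right)\xx+\tfrac1m\,\yy
\]
has $E(\zz)>F$. We show that $e_i(\zz_i)\le q_i$ for each agent $i$, which contradicts \eqref{eq:flow}.
\begin{itemize}
\item If $e_i(\xx_i)\le q_i-1$, then $e_i(\zz_i)\le e_i(\xx_i)+\frac1m e_i(\yy_i)\le q_i$, because $e_i(\yy_i)\le m$.
\item Otherwise all $q_i$ chores in $\xx_i$ are easy for $i$, so $e_i(\yy_i)\le\cost_i(\yy_i)\le\cost_i(\xx_i)=q_i$. Thus $e_i(\zz_i)$ is a weighted average of two numbers that are at most $q_i$.\qedhere
\end{itemize}
\end{proof}

For fairness, it is enough to balance the two terms on the right of \eqref{eq:cost} separately.

\begin{lemma}\label{lem:ef1}
If an allocation $\xx$ has $|\xx_i|\le|\xx_j|+1$ and $d_i(\xx_i)\le d_i(\xx_j)+1$ for all $i,j\in\agents$, then it is EF1.
\end{lemma}
\begin{proof}
Let $\xx_i\neq\emptyset$. Obtain $S$ from $\xx_i$ by removing one chore, chosen to be difficult for $i$ if possible. For every $j$ we have $|S|\le|\xx_j|$ and $d_i(S)=\max\{d_i(\xx_i)-1,0\}\le d_i(\xx_j)$. Hence $\cost_i(S)\le\cost_i(\xx_j)$ by \eqref{eq:cost}.
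\end{proof}

\subsection{Algorithm}

Algorithm~\ref{alg:main} meets the first hypothesis of Lemma~\ref{lem:ef1} through its choice of quotas, and swaps chores until the second one holds.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwProg{PhaseOne}{Phase 1}{}{}
\SetKwProg{PhaseTwo}{Phase 2}{}{}
\caption{Flow and Swap}\label{alg:main}
\PhaseOne{Fill the quotas}{
  Choose quotas $q_i\in\{\lfloor m/n\rfloor,\lceil m/n\rceil\}$ with sum $m$\;
  $\xx\gets$ a quota-optimal allocation (Lemma~\ref{lem:start})\;
}
\PhaseTwo{Swap chores}{
  \While{there are agents $i,j$ with $d_i(\xx_i)\ge d_i(\xx_j)+2$}{
    Pick $c\in\xx_i$ difficult for $i$, and $c'\in\xx_j$ easy for $i$\;
    Give $c$ to $j$ and $c'$ to $i$\;
  }
}
\Return $\xx$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
On every bivalued chore division instance, Algorithm~\ref{alg:main} runs in $\poly(n,m)$ time and returns an allocation that is EF1 and fPO, and hence PO.
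\end{theorem}

The algorithm picks a swap by consulting only agent $i$. The next lemma shows that quota-optimality determines how agent $j$ is affected.

\begin{lemma}\label{lem:swap}
Let $\xx$ be quota-optimal and $i\ne j$. Suppose that $c\in\xx_i$ is difficult for $i$ and $c'\in\xx_j$ is easy for $i$, and let $\xx'$ arise from $\xx$ by swapping $c$ and $c'$. Then
\begin{enumerate}
\item[(a)] $\xx'$ is quota-optimal, with $d_i(\xx'_i)=d_i(\xx_i)-1$ and $d_j(\xx'_j)=d_j(\xx_j)+1$;
\item[(b)] $d_j(\xx_j)\le d_i(\xx_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The swap preserves bundle sizes, so $E(\xx')\le F=E(\xx)$ by \eqref{eq:flow}. Agent $i$'s number of easy chores rises by one, so agent $j$'s must fall. This means that $c'$ is easy for $j$ and $c$ is difficult for $j$. Hence $E(\xx')=F$, and (a) follows.

The same reasoning applies to every possible choice of $c'$. So every chore in $\xx_j$ that is easy for $i$ is also easy for $j$, which gives (b).
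\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that each iteration of Phase 2 is well defined, keeps $\xx$ quota-optimal, and lowers the potential
\[
\Phi(\xx)=\sum_{k\in\agents}d_k(\xx_k)^2 .
\]
Let $\xx$ be quota-optimal with $d_i(\xx_i)\ge d_i(\xx_j)+2$. Then $i\ne j$, and $\xx_i$ contains a chore that is difficult for $i$. Also $d_i(\xx_j)\le q_i-2<q_j=|\xx_j|$, so $\xx_j$ contains a chore that is easy for $i$. Thus the swap can be made. By Lemma~\ref{lem:swap}, the new allocation $\xx'$ is quota-optimal and
\[
\Phi(\xx')-\Phi(\xx)
\;\overset{\text{(a)}}{=}\;2\bigl(d_j(\xx_j)-d_i(\xx_i)+1\bigr)
\;\overset{\text{(b)}}{\le}\;2\bigl(d_i(\xx_j)-d_i(\xx_i)+1\bigr)
\;\le\;-2 .
\]
Since $0\le\Phi\le m^2$, there are at most $m^2/2$ iterations. Each takes polynomial time, as does Phase 1. The final allocation is fPO by Proposition~\ref{prop:po}. It is EF1 by Lemma~\ref{lem:ef1}, because the quotas differ by at most one and the loop condition fails for all $i,j$.
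\end{proof}

\begin{example}
Take three agents and chores $1,\dots,6$. Agent $1$ finds everything easy, while agents $2$ and $3$ find only chores $1$ and $2$ easy. All quotas are $2$, and $F=4$. Phase 1 might produce $(\{5,6\},\{1,2\},\{3,4\})$, where $d_3(\xx_3)=2$ and $d_3(\xx_2)=0$. Swapping chores $3$ and $2$ gives $(\{5,6\},\{1,3\},\{2,4\})$, and the algorithm stops. The total cost $4+2p$ exceeds the minimum of $6$, but it can only be lowered by giving agent $1$ more work.
\end{example}

\section{WEF1 + PO Under Unequal Weights}\label{sec:weighted}

Now let each agent $i$ have a rational weight $w_i>0$. An allocation $\xx$ is \emph{WEF1} if for all $i,j$ with $\xx_i\neq\emptyset$, some $c\in\xx_i$ satisfies $\cost_i(\xx_i\setminus\{c\})/w_i\le\cost_i(\xx_j)/w_j$. Lemma~\ref{lem:start}, Proposition~\ref{prop:po}, and Lemma~\ref{lem:swap} were proved for arbitrary quotas, so they also yield the following result of \citet{WZZ23}.

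\begin{theorem}
For every bivalued chore division instance with weights, a WEF1 and fPO allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
Start with all quotas at zero and, $m$ times, increase by one a quota $q_i$ for which $q_i/w_i$ is smallest. Considering the last increase of $q_i$, if there is one, we see that
\begin{equation}\label{eq:quotas}
(q_i-1)/w_i\le q_j/w_j\qquad\text{for all } i,j\in\agents.
\end{equation}
Run Algorithm~\ref{alg:main} with these quotas and with the loop condition
\begin{equation}\label{eq:loop}
(d_i(\xx_i)-1)/w_i>d_i(\xx_j)/w_j .
\end{equation}
This condition implies $i\neq j$ and $d_i(\xx_i)>0$, and together with \eqref{eq:quotas} it implies $d_i(\xx_j)<q_j$. So the swap can be made, and it preserves quota-optimality by Lemma~\ref{lem:swap}(a).

To count the swaps, sort the distinct values $\ell/w_k$ with $k\in\agents$ and $\ell\in\{0,\dots,m-1\}$ in increasing order, and let $\rho(\ell/w_k)\in\{1,\dots,nm\}$ be the position of $\ell/w_k$ in this list. The integer
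\[
\Psi(\xx)=\sum_{k\in\agents}\ \sum_{0\le\ell<d_k(\xx_k)}\rho(\ell/w_k)
\]
lies between $0$ and $nm^2$. By Lemma~\ref{lem:swap}(a), a swap replaces the term $\rho((d_i(\xx_i)-1)/w_i)$ by $\rho(d_j(\xx_j)/w_j)$, which is smaller by Lemma~\ref{lem:swap}(b) and \eqref{eq:loop}. Hence there are at most $nm^2$ swaps.

The output $\xx$ is fPO by Proposition~\ref{prop:po}. If $\xx_i\ne\emptyset$, define $S$ as in the proof of Lemma~\ref{lem:ef1}. For every $j$, we have $|S|/w_i\le|\xx_j|/w_j$ by \eqref{eq:quotas}, and $d_i(S)/w_i\le d_i(\xx_j)/w_j$ because \eqref{eq:loop} fails. By \eqref{eq:cost}, $\xx$ is WEF1.
\end{proof}

\section{Discussion}

One maximum flow and a sequence of swaps suffice to allocate bivalued chores fairly and efficiently. Algorithm~\ref{alg:main} uses only the labels ``easy'' and ``difficult'', so its output is EF1 and fPO for every $p>1$. A designer who collects these labels therefore does not need to choose a value of $p$.

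Part of the saving comes from aiming at EF1 directly. The algorithms of \citet{EPS22} and \citet{GMQ22} reach it through a stronger property, namely EF1 with respect to equilibrium prices, which our output need not have. Results that start from such prices, such as the approximation of envy-freeness up to any item by \citet{LWZ25}, therefore do not follow from Theorem~\ref{thm:main}.

Finally, suppose that each agent has her own ratio $p_i>1$. The proof of Lemma~\ref{lem:ef1} is unchanged, so the output is still EF1. The proof of Proposition~\ref{prop:po} breaks at one step, since a Pareto improvement need no longer increase the amount of easy work. It would be interesting to know whether a more careful choice of quotas leads to an equally simple algorithm in that setting.

\end{document}
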